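\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[mathscr]{euscript}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\QM}{\mathsf{QM}}

\title{Quasimaps to Nakajima varieties as critical loci:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tamagni showed that based quasimaps from $\PP^1$ to a Nakajima quiver variety form the critical locus of an explicit potential. This note gives a short proof, in which long division of polynomials takes the place of the Beilinson resolution and of cohomology and base change.
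\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
The purpose of this note is to give a simpler proof of Tamagni's ADHM-type description \cite{Tam} of the space of quasimaps from $\PP^1$ to a Nakajima variety $X$ with a prescribed value at infinity. We prove the full statement: the quiver and the prescribed value are arbitrary, and the conclusion is an isomorphism of stacks.

The statement is easiest to read for $X=\mathrm{Hilb}_n(\CC^2)$. Represent a point $p\in X$ by ADHM data $(\xi_2,\xi_3,\iota,\jmath)$ on $V=\CC^n$, $W=\CC$. Put $U=\CC^d$ and consider linear maps
\begin{equation}
B_1,B_2,B_3: U\to U,\qquad I:V\to U,\qquad J_2,J_3:U\to V,\qquad \alpha:U\to W
\end{equation}
such that $I(V)$ generates $U$ under $B_1$. The group $GL(U)\ltimes\Hom(U,V)$ acts on these data and preserves the function
\begin{equation}
\mathscr{W}_p=\tr B_1[B_2,B_3]+\tr J_2(B_2I-I\xi_2)+\tr J_3(B_3I-I\xi_3)+\tr I\iota\alpha .
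\end{equation}
Let $M(p,d)$ be the critical locus of $\mathscr{W}_p$ on the quotient.

\begin{theorem}[\cite{Tam}]
The stack of degree $d$ quasimaps from $\PP^1$ to $\mathrm{Hilb}_n(\CC^2)$ with value $p$ at $\infty$ is isomorphic to $M(p,d)$.
\end{theorem}

The version for general $X$ is Theorem \ref{thm:main} below. The proof in \cite{Tam}, modeled on Nakajima's treatment of handsaw varieties \cite{Nak12}, builds a morphism in each direction. The one from quasimaps to quiver data needs the resolution of the diagonal of $\PP^1\times\PP^1$, higher direct images of two twists of the universal bundles, a vanishing lemma combined with cohomology and base change, and a description of all morphisms into $M(p,d)$. Stability takes a separate argument with eigenvectors, and at the end both composites must be compared with the identity. Botta and Tamagni \cite{BT} build on the same Beilinson model to obtain a derived refinement, which we do not discuss.

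None of these steps occurs below, because $U$ can be seen without cohomology. Stability of $p$ embeds the bundle $\mathscr{V}$ of a quasimap into $V\otimes\OO$, and we take $U$ to be the cokernel. Then $B_1$ is multiplication by the coordinate $z$, the map $I$ comes from the quotient map, and the stability condition on $(B_1,I)$ says that the quotient map is onto. It follows that $\mathscr{V}=\ker\begin{pmatrix}B_1-z&I\end{pmatrix}$. Every morphism between two such kernels is given by a unique constant matrix. This one fact produces the remaining arrows, their equations and the non-reductive group, and since it is a bijection there is no inverse morphism to construct.

The kernel bundle, the embedding of Lemma \ref{lem:embed} and the block form of the critical equations are all taken from \cite{Tam}, where the embedding is used for the vanishing lemma and for gauge fixing. The other tools are classical in linear systems theory. There the kernel bundle goes back to Martin and Hermann \cite{MH}, the group $\Hom(U,V)$ is state feedback, and the recovery of $(B_1,I)$ from a quotient of $V[z]$ is the realization method of Kalman \cite{KFA} and Fuhrmann \cite{Fuh}; see \cite{Str,Lom,Bad} for the relation to Quot schemes. Lemma \ref{lem:maps} is a two-term case of the usual lifting of morphisms to monads \cite[Ch.~II, \S4]{OSS}. Our contribution is the shorter route through these ideas, and each of them is proved below in the form we use.

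\section{Preliminaries}
We work over $\CC$.

\subsection{Nakajima quiver varieties}
Let $Q$ be a finite quiver with vertices $Q_0$ and edges $Q_1$; loops and multiple edges are allowed. The double of $Q$ has an additional reversed edge $\bar e$ for each $e\in Q_1$. The letter $h$ always runs over edges $h:s(h)\to t(h)$ of the double, and we set $\bar{\bar e}=e$, $\epsilon(e)=1$, $\epsilon(\bar e)=-1$.

Fix finite-dimensional vector spaces $V_i,W_i$ for $i\in Q_0$. The Nakajima variety $X$ \cite{Nak98} is the quotient by $\prod_iGL(V_i)$ of the space of tuples
\[
\xi_h:V_{s(h)}\to V_{t(h)},\qquad \iota_i:W_i\to V_i,\qquad \jmath_i:V_i\to W_i
\]
which satisfy
\begin{equation}
\mu_i(\xi,\iota,\jmath):=\sum_{t(h)=i}\epsilon(h)\,\xi_h\xi_{\bar h}+\iota_i\jmath_i=0
\end{equation}
and are \emph{stable}, meaning that $\ker\jmath$ contains no nonzero $\xi$-invariant graded subspace. We fix one such tuple $p=(\xi,\iota,\jmath)$.

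\subsection{Quasimaps to Nakajima varieties}
A stack is determined by its values on affine schemes, so we describe families over $\Spec R$, for an arbitrary commutative $\CC$-algebra $R$. Write $\OO$ for the structure sheaf of $\PP^1_R$ and $\infty$ for the section at infinity. For a vector space $V$ put $V_R=V\otimes R$.

Fix $d\in\mathbb{Z}_{\geq0}^{Q_0}$. An $R$-point of the quasimap stack $\QM^p_d(X)$ consists of vector bundles $\mathscr{V}_i$ on $\PP^1_R$ of fiberwise degree $-d_i$, \emph{framings} $\mathscr{V}_i|_\infty\simeq (V_i)_R$, and morphisms
\begin{equation}
\mathscr{B}_h:\mathscr{V}_{s(h)}\to\mathscr{V}_{t(h)},\qquad
\mathscr{I}_i:W_i\otimes\OO\to\mathscr{V}_i,\qquad
\mathscr{J}_i:\mathscr{V}_i\to W_i\otimes\OO
\end{equation}
such that
\begin{equation}
\mu_i(\mathscr{B},\mathscr{I},\mathscr{J})=0,\qquad (\mathscr{B},\mathscr{I},\mathscr{J})|_\infty=(\xi,\iota,\jmath).
\end{equation}
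Isomorphisms are isomorphisms of the framed bundles which intertwine these morphisms. The generic stability required of a quasimap \cite{CKM} is automatic, as stability is an open condition and holds at $\infty$. By descent for vector bundles and their morphisms, $\QM^p_d(X)$ is a stack.

\subsection{The quiver moduli space}
Put $U_i=\CC^{d_i}$ and $F_i=U_i\oplus V_i$. Let $\mathscr{R}$ be the affine space of tuples
\begin{gather*}
A_i:U_i\to U_i,\qquad I_i:V_i\to U_i,\qquad \alpha_i:U_i\to W_i,\\
B_h:U_{s(h)}\to U_{t(h)},\qquad J_h:U_{s(h)}\to V_{t(h)},
\end{gather*}
and let $\mathscr{R}^{\mathrm{st}}$ be the open subset where $\CC[A_i]I_i(V_i)=U_i$ for all $i$. The notation of \cite{Tam} and of the introduction is recovered from
\[
A=B_1,\qquad (\xi_e,B_e,J_e)=(\xi_{2,e},B_{2,e},J_{3,e}),\qquad
(\xi_{\bar e},B_{\bar e},J_{\bar e})=(\xi_{3,e},B_{3,e},-J_{2,e}).
\]
We record a point of $\mathscr{R}$ by the block matrices
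\begin{equation}\label{eq:blocks}
\zeta_i=\begin{pmatrix}A_i&I_i\end{pmatrix},\quad
\mathbb{B}_h=\begin{pmatrix}B_h&0\\J_h&\xi_h\end{pmatrix},\quad
\mathbb{I}_i=\begin{pmatrix}0\\ \iota_i\end{pmatrix},\quad
\mathbb{J}_i=\begin{pmatrix}\alpha_i&\jmath_i\end{pmatrix}.
\end{equation}
The group $G=GL(U)\ltimes\Hom(U,V)$ consists of the tuples $\gamma_i=\left(\begin{smallmatrix}g_i&0\\x_i&1\end{smallmatrix}\right)\in GL(F_i)$. It acts on $\mathscr{R}$ and $\mathscr{R}^{\mathrm{st}}$ from the right by
\begin{equation}\label{eq:action}
\zeta_i\mapsto g_i^{-1}\zeta_i\gamma_i,\qquad
\mathbb{B}_h\mapsto\gamma_{t(h)}^{-1}\mathbb{B}_h\gamma_{s(h)},\qquad
\mathbb{J}_i\mapsto\mathbb{J}_i\gamma_i .
\end{equation}
Note that $\gamma_i\mathbb{I}_i=\mathbb{I}_i$. The potential is
\begin{equation}\label{eq:W}
\mathscr{W}_p=\sum_h\epsilon(h)\Big(\tr A_{t(h)}B_hB_{\bar h}+\tr J_h\big(B_{\bar h}I_{t(h)}-I_{s(h)}\xi_{\bar h}\big)\Big)+\sum_i\tr I_i\iota_i\alpha_i .
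\end{equation}
Since $\mu_i(p)=0$, multiplying out the blocks gives
\begin{equation}\label{eq:nu}
\mu_i(\mathbb{B},\mathbb{I},\mathbb{J})=\begin{pmatrix}\nu_i&0\end{pmatrix},\qquad
\nu_i=\sum_{t(h)=i}\epsilon(h)\begin{pmatrix}B_hB_{\bar h}\\ J_hB_{\bar h}+\xi_hJ_{\bar h}\end{pmatrix}+\begin{pmatrix}0\\ \iota_i\alpha_i\end{pmatrix}.
\end{equation}
Replacing $h$ by $\bar h$ in the terms of \eqref{eq:W} that contain $\xi$, we find
\begin{equation}\label{eq:Wshort}
\mathscr{W}_p=\sum_i\tr\zeta_i\nu_i .
\end{equation}
This function is $G$-invariant, because \eqref{eq:action} sends $\nu_i$ to $\gamma_i^{-1}\nu_ig_i$. Its critical locus on $[\mathscr{R}^{\mathrm{st}}/G]$ is the algebraic stack
\begin{equation}
M_X(p,d)=[Z/G],
\end{equation}
where $Z\subset\mathscr{R}^{\mathrm{st}}$ is the closed subscheme cut out by $d\mathscr{W}_p$. We can now state what is to be proved.

\begin{theorem}[{\cite[Theorem 2.1]{Tam}}]\label{thm:main}
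For every Nakajima variety $X$, every $p\in X$ and every $d$, the stacks $\QM^p_d(X)$ and $M_X(p,d)$ are isomorphic.
\end{theorem}

\subsection{Kernel bundles}
The quiver plays no role in this subsection. Let $z$ be the coordinate on $\mathbb{A}^1\subset\PP^1$, and regard $1,z$ as the standard basis of sections of $\OO(1)=\OO(\infty)$. Near $\infty$ we trivialize $\OO(1)$ by $z$, so the section $1$ vanishes at $\infty$. A matrix is \emph{constant} if its entries lie in $R=H^0(\PP^1_R,\OO)$.

Let $U,V$ be finite-dimensional vector spaces and $F=U\oplus V$. Call a constant matrix $\zeta=\begin{pmatrix}A&I\end{pmatrix}:F_R\to U_R$ \emph{stable} if $R[A]I(V_R)=U_R$. By Nakayama's lemma this can be tested at the points of $\Spec R$, so it is the condition imposed on each $\zeta_i$ in $\mathscr{R}^{\mathrm{st}}(R)$. Define
\begin{equation}
D_\zeta=\begin{pmatrix}A-z&I\end{pmatrix}:F\otimes\OO\to U\otimes\OO(1),\qquad \KK_\zeta=\ker D_\zeta .
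\end{equation}

Consider first the block $A-z:U\otimes\OO\to U\otimes\OO(1)$. Its value at $\infty$ is $-1$, so it is invertible near $\infty$. Over $\mathbb{A}^1_R$ it is injective, as one sees from leading coefficients. Its cokernel $\mathscr{T}_A$ vanishes near $\infty$, and over $\mathbb{A}^1_R$ it is the module $U_R$ with $z$ acting as $A$. The second block $I$ induces a map
\begin{equation}
q_\zeta:V\otimes\OO\to\mathscr{T}_A,\qquad \sum_k z^kv_k\mapsto\sum_k A^kIv_k .
\end{equation}

\begin{lemma}\label{lem:kernel}
If $\zeta$ is stable, then $D_\zeta$ is surjective, and the projection $F\to V$ maps $\KK_\zeta$ isomorphically onto $\ker q_\zeta$.
\end{lemma}

\begin{proof}
Stability says that $q_\zeta$ is onto, that is, the images of $A-z$ and $I$ together span $U\otimes\OO(1)$. A local section $v$ lies in $\ker q_\zeta$ exactly when $(A-z)u+Iv=0$ for some $u$, and this $u$ is unique because $A-z$ is injective.
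\end{proof}

For stable $\zeta$ we therefore have a locally split exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow\KK_\zeta\longrightarrow F\otimes\OO\xrightarrow{\ D_\zeta\ }U\otimes\OO(1)\longrightarrow0 .
\end{equation}
So $\KK_\zeta$ is a vector bundle of degree $-\dim U$, and its formation commutes with every base change. It is framed, since $\KK_\zeta|_\infty=\ker\begin{pmatrix}-1&0\end{pmatrix}=V_R$. For $U=0$ it is the trivial bundle $V\otimes\OO$.

\begin{lemma}\label{lem:maps}
Let $\zeta$ and $\zeta'$ be stable, with underlying spaces $U,V$ and $U',V'$. Restriction to $\KK_\zeta$ is a bijection from the set of constant matrices
\begin{equation}\label{eq:maps}
\Phi=\begin{pmatrix}b&0\\ *&*\end{pmatrix}:F_R\to F'_R\qquad\text{such that}\qquad\zeta'\Phi=b\,\zeta
\end{equation}
to $\Hom(\KK_\zeta,\KK_{\zeta'})$. It respects sums and compositions, and the value of the morphism at $\infty$ is the lower right block of $\Phi$.
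\end{lemma}

\begin{proof}
Dualize \eqref{eq:ses} and take global sections. Since $H^0(\PP^1_R,\OO(-1))=H^1(\PP^1_R,\OO(-1))=0$, restriction gives $F_R^*\simeq\Hom(\KK_\zeta,\OO)$. Hence each morphism $\KK_\zeta\to F'\otimes\OO$ is the restriction of a unique constant matrix $\Phi$. By \eqref{eq:ses}, it lands in $\KK_{\zeta'}$ if and only if $D_{\zeta'}\Phi=bD_\zeta$ for some $b:U\otimes\OO(1)\to U'\otimes\OO(1)$, and any such $b$ is constant. The coefficient of $z$ in this equation says that the top row of $\Phi$ is $\begin{pmatrix}b&0\end{pmatrix}$. The coefficient of $1$ says that $\zeta'\Phi=b\zeta$. The last sentence of the lemma holds because the bijection is given by restriction.
\end{proof}

\section{Main construction}
Section \ref{sec:bundles} shows that the bundles of a quasimap are kernel bundles, locally on the base. Section \ref{sec:proof} deduces Theorem \ref{thm:main}. Section \ref{sec:split} is a complement and is not needed for the proof.

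\subsection{From quasimaps to kernel bundles}\label{sec:bundles}
The stability of $p$ enters through the following lemma, whose argument is that of \cite[Lemma 3.1]{Tam}.

\begin{lemma}\label{lem:embed}
For each $R$-point of $\QM^p_d(X)$ and each $i\in Q_0$, the framing of $\mathscr{V}_i$ extends to a morphism $\sigma_i:\mathscr{V}_i\to V_i\otimes\OO$.
\end{lemma}

\begin{proof}
For a path $c$ in the double of $Q$, possibly of length zero, let $\xi_c$ be the product of the $\xi_h$ along $c$. The subspaces $\bigcap_{s(c)=i}\ker(\jmath_{t(c)}\xi_c)\subset V_i$ form a $\xi$-invariant graded subspace of $\ker\jmath$, so they vanish. Hence there are linear maps $L_c:W_{t(c)}\to V_i$, almost all zero, with
\begin{equation}\label{eq:L}
\sum_{s(c)=i}L_c\,\jmath_{t(c)}\,\xi_c=1_{V_i}.
\end{equation}
Take $\sigma_i=\sum_{s(c)=i}L_c\,\mathscr{J}_{t(c)}\,\mathscr{B}_c$.
\end{proof}

\begin{lemma}\label{lem:realize}
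Let $\mathscr{E}$ be a vector bundle on $\PP^1_R$ of fiberwise degree $-m$, with a framing $\mathscr{E}|_\infty\simeq V_R$ that extends to a morphism $\sigma:\mathscr{E}\to V\otimes\OO$. Then, Zariski locally on $\Spec R$, the framed bundle $\mathscr{E}$ is isomorphic to $\KK_\zeta$ for a stable $\zeta$ with $\dim U=m$.
\end{lemma}

\begin{proof}
The zero scheme $Y$ of $\det\sigma$ is closed in $\PP^1_R$ and misses $\infty$. It is thus proper and affine over $R$, hence finite, so its ideal in $R[z]$ contains a monic polynomial $\chi$. Away from $Y$ the map $\sigma$ is invertible. Over $\mathbb{A}^1_R$ it is a map of $R[z]$-modules $\sigma:E\to V_R[z]$, where $E$ is a direct summand of some $R[z]^n$. By Cramer's rule, $\chi$ annihilates the kernel of $\sigma$ and the cokernel $N$.

Long division by $\chi$ in $R[z]^n$, followed by projection to $E$, is an $R$-linear map $\delta:E\to E$ with $\delta(\chi e)=e$. In particular $\chi$ is injective on $E$, so $\sigma$ is injective. Moreover
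\[
V_R[z]\to E,\qquad v\mapsto\delta\big(\sigma^{-1}(\chi v)\big)
\]
is an $R$-linear left inverse of $\sigma$. Hence $N$ is a direct summand of the free $R$-module $V_R[z]$. It is finitely generated over $R$, being a quotient of $V_R[z]/\chi V_R[z]$, so it is locally free. Its rank is $m$: on each fiber, $\sigma$ is an inclusion of bundles of equal rank whose degrees differ by $m$.

Localize so that $N\simeq U_R$ with $U=\CC^m$. Let $A$ be multiplication by $z$ on $N$, and let $I$ be the restriction of the quotient map $V_R[z]\to N$ to $V_R$. Then $\zeta=\begin{pmatrix}A&I\end{pmatrix}$ is stable, and the projection of $V\otimes\OO$ onto the cokernel of $\sigma$ is $q_\zeta$. By Lemma \ref{lem:kernel},
\[
\mathscr{E}\xrightarrow{\ \sim\ }\ker q_\zeta\xleftarrow{\ \sim\ }\KK_\zeta ,
\]
and both arrows restrict to the framings at $\infty$.
\end{proof}

\subsection{From quiver data to quasimaps}\label{sec:proof}
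We first write out the equations of the critical locus.

\begin{lemma}\label{lem:crit}
The subscheme $Z\subset\mathscr{R}^{\mathrm{st}}$ is defined by the equations
\begin{equation}\label{eq:crit}
\textnormal{(a)}\ \ \zeta_{t(h)}\mathbb{B}_h=B_h\zeta_{s(h)},\qquad
\textnormal{(b)}\ \ \zeta_i\mathbb{I}_i=0,\qquad
\textnormal{(c)}\ \ \mu_i(\mathbb{B},\mathbb{I},\mathbb{J})=0 .
\end{equation}
\end{lemma}

\begin{proof}
Identify derivatives with matrices by the trace pairing. From \eqref{eq:W},
\begin{align*}
\partial\mathscr{W}_p/\partial B_{\bar h}&=\epsilon(h)\big(A_{t(h)}B_h+I_{t(h)}J_h-B_hA_{s(h)}\big),\\
\partial\mathscr{W}_p/\partial J_{\bar h}&=\epsilon(h)\big(I_{t(h)}\xi_h-B_hI_{s(h)}\big),\\
\partial\mathscr{W}_p/\partial\alpha_i&=I_i\iota_i .
\end{align*}
The first two lines give the two blocks of (a), and the third gives (b). From \eqref{eq:Wshort}, $\partial\mathscr{W}_p/\partial\zeta_i=\nu_i$, which gives (c) by \eqref{eq:nu}.
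\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Objects.} Fix stable matrices $\zeta_i:(F_i)_R\to (U_i)_R$ and put $\mathscr{V}_i=\KK_{\zeta_i}$. Apply Lemma \ref{lem:maps}, viewing $W_i\otimes\OO$ as a kernel bundle with $U=0$. In the notation \eqref{eq:blocks} it says the following.
\begin{itemize}
\item Morphisms $\mathscr{B}_h$ with value $\xi_h$ at $\infty$ are the matrices $\mathbb{B}_h$ satisfying (a).
\item A morphism $\mathscr{I}_i$ with value $\iota_i$ at $\infty$ can only be $\mathbb{I}_i$, and it exists if and only if (b) holds.
\item Morphisms $\mathscr{J}_i$ with value $\jmath_i$ at $\infty$ are the matrices $\mathbb{J}_i$, with no condition.
\item The equation $\mu_i(\mathscr{B},\mathscr{I},\mathscr{J})=0$ is equivalent to (c).
\end{itemize}
By Lemma \ref{lem:crit}, we obtain a bijection $y\mapsto f_y$ from the points $y\in Z(R)$ with the given $\zeta_i$ to the quasimaps with underlying framed bundles $\KK_{\zeta_i}$. By Lemmas \ref{lem:embed} and \ref{lem:realize}, every $R$-point of $\QM^p_d(X)$ is therefore isomorphic to some $f_y$, Zariski locally on $\Spec R$.

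\emph{Isomorphisms.} Let $y,y'\in Z(R)$. By Lemma \ref{lem:maps} again, the isomorphisms of framed bundles $\KK_{\zeta'_i}\to\KK_{\zeta_i}$ are the invertible constant matrices $\gamma_i=\left(\begin{smallmatrix}g_i&0\\x_i&1\end{smallmatrix}\right)$ with $\zeta_i\gamma_i=g_i\zeta'_i$. They form an isomorphism $f_{y'}\to f_y$ exactly when
\[
\mathbb{B}_h\gamma_{s(h)}=\gamma_{t(h)}\mathbb{B}'_h,\qquad \mathbb{J}_i\gamma_i=\mathbb{J}'_i,
\]
the condition $\gamma_i\mathbb{I}_i=\mathbb{I}_i$ being automatic. Comparing with \eqref{eq:action}, we get
\begin{equation}
\mathrm{Isom}(f_{y'},f_y)=\{\gamma\in G(R): y'=y\cdot\gamma\},
\end{equation}
with composition given by multiplication in $G(R)$.

Thus $y\mapsto f_y$ is a fully faithful functor from the action groupoid of $G(R)$ on $Z(R)$ to $\QM^p_d(X)(R)$. It commutes with base change in $R$, because $\KK_\zeta$ does, and every object of the target is locally in its essential image. These properties say that the stack $\QM^p_d(X)$ is the stackification of the action groupoid, which is $[Z/G]=M_X(p,d)$.
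\end{proof}

\subsection{Removing the unipotent quotient}\label{sec:split}
In \cite[Proposition 3.8]{Tam} the theorem is used to fix the gauge for $\Hom(U,V)$ on the critical locus. This can also be done directly, on the whole ambient space. With $L_c$ as in \eqref{eq:L}, define polynomial maps $\rho_i:\mathscr{R}\to\Hom(U_i,V_i)$ by
\begin{equation}
\sum_{s(c)=i}L_c\,\mathbb{J}_{t(c)}\,\mathbb{B}_c=\begin{pmatrix}\rho_i&1\end{pmatrix},
\end{equation}
and let $\mathscr{S}\subset\mathscr{R}^{\mathrm{st}}$ be their common zero scheme.

\begin{prop}
The scheme $\mathscr{S}$ is smooth and $[\mathscr{R}^{\mathrm{st}}/G]\simeq[\mathscr{S}/GL(U)]$. Hence $\QM^p_d(X)$ is the critical locus of $\mathscr{W}_p$ on $[\mathscr{S}/GL(U)]$.
\end{prop}

\begin{proof}
The action \eqref{eq:action} multiplies $\begin{pmatrix}\rho_i&1\end{pmatrix}$ on the right by $\gamma_i$, so it sends $\rho_i$ to $\rho_ig_i+x_i$. Therefore $GL(U)$ preserves $\mathscr{S}$, and the action map $\mathscr{S}\times\Hom(U,V)\to\mathscr{R}^{\mathrm{st}}$ is an isomorphism. This gives the first sentence, and Theorem \ref{thm:main} gives the second.
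\end{proof}

\subsubsection{Example: Grassmannians}
Let $Q$ have one vertex and no edges, so that $X$ is the cotangent bundle of a Grassmannian, and take $p$ in the zero section. Then $\iota=0$ and $\jmath:V\to W$ is injective. The potential vanishes, and \eqref{eq:L} asks for a left inverse $L$ of $\jmath$. We get $\rho=L\alpha$. So $\QM^p_d(X)$ is the space of triples $(A,I,\alpha)$, with $\begin{pmatrix}A&I\end{pmatrix}$ stable and $\alpha:U\to\ker L$, modulo $GL(U)$. This is the one-vertex handsaw variety of \cite{Nak12}, of dimension $d\cdot\dim W$.

\begin{thebibliography}{CKM14}

\bibitem[Bad07]{Bad}
M.~Bader, \emph{Quivers, geometric invariant theory, and moduli of linear dynamical systems}, arXiv:0712.0558 (2007).

\bibitem[BT26]{BT}
T.~M.~Botta and S.~Tamagni, \emph{Quasimap critical cohomology, Coulomb branches, and quantum groups}, arXiv:2608.29400 (2026).

\bibitem[CKM14]{CKM}
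I.~Ciocan-Fontanine, B.~Kim and D.~Maulik, \emph{Stable quasimaps to GIT quotients}, J. Geom. Phys. \textbf{75} (2014), 17--47.

\bibitem[Fuh76]{Fuh}
P.~A.~Fuhrmann, \emph{Algebraic system theory: an analyst's point of view}, J. Franklin Inst. \textbf{301} (1976), 521--540.

\bibitem[KFA69]{KFA}
R.~E.~Kalman, P.~L.~Falb and M.~A.~Arbib, \emph{Topics in Mathematical System Theory}, McGraw-Hill, 1969.

\bibitem[Lom90]{Lom}
V.~Lomadze, \emph{Finite-dimensional time-invariant linear dynamical systems: algebraic theory}, Acta Appl. Math. \textbf{19} (1990), 149--201.

\bibitem[MH78]{MH}
C.~Martin and R.~Hermann, \emph{Applications of algebraic geometry to systems theory: the McMillan degree and Kronecker indices of transfer functions as topological and holomorphic system invariants}, SIAM J. Control Optim. \textbf{16} (1978), 743--755.

\bibitem[Nak98]{Nak98}
H.~Nakajima, \emph{Quiver varieties and Kac--Moody algebras}, Duke Math. J. \textbf{91} (1998), 515--560.

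\bibitem[Nak12]{Nak12}
H.~Nakajima, \emph{Handsaw quiver varieties and finite $W$-algebras}, Mosc. Math. J. \textbf{12} (2012), 633--666.

\bibitem[OSS80]{OSS}
C.~Okonek, M.~Schneider and H.~Spindler, \emph{Vector Bundles on Complex Projective Spaces}, Progress in Mathematics 3, Birkh\"auser, 1980.

\bibitem[Str87]{Str}
S.~A.~Str{\o}mme, \emph{On parametrized rational curves in Grassmann varieties}, in Space Curves, Lecture Notes in Math. 1266, Springer, 1987, 251--272.

\bibitem[Tam26]{Tam}
S.~Tamagni, \emph{Quasimaps to Nakajima varieties as critical loci}, arXiv:2608.25938 (2026).

\end{thebibliography}

\end{document}
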